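\documentclass[prc,aps,12pt,onecolumn,notitlepage,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lp}{\mathcal{L}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\mb}{\overline{\mu}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{SECOND-ORDER LEPTODERMIC SOLUTION OF THE TOV EQUATIONS
WITH CAPILLARY STRESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A neutron star is treated as a drop of saturating matter whose energy density
contains a squared density gradient. The modified Tolman-Oppenheimer-Volkoff
(TOV) equations are derived from the extremum of the gravitational mass at
fixed particle number. They contain an anisotropic capillary stress, absent
from earlier leptodermic corrections, which contributes at first order in the
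ratio of the surface thickness $a$ to the radius $R$. We prove that every TOV
star of such matter is the limit, as $a\to0$, of exact solutions of these
equations. The pressure at the surface, the mass and the chemical potential
are obtained through second order, with a remainder of order
$(a/R)^3\ln^3(R/a)$. The matter is compressible and the gravitational field
may be strong. The results include a relativistic Laplace-Tolman law, a
liquid-drop mass formula with all second-order terms, and the maximum mass to
the same accuracy. At first order the surface tension $\sigma$ lowers the
maximum mass $M$ by $8\pi\sigma R^3(1-2M/R)^{3/2}/M$ for every equation of
state considered.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{intro}

The effective-surface approach divides a dense finite system into an interior
and a thin edge, and expands the equilibrium equations in the ratio of the
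edge thickness $a$ to the radius $R$ \cite{SMD85}. Magner {\it et al.}
carried this approach from nuclei to neutron stars \cite{MM24}. In
Ref.~\cite{MTOV} they inserted the gradient energy $\C(\nabla\rho)^2$ into the
Tolman-Oppenheimer-Volkoff (TOV) equations \cite{TOV}. They found a pressure
correction of first order in $a/R$ on the uniform-density Schwarzschild
background. Later work \cite{rot} adds slow rotation, and keeps both the first
order and the perfect-fluid energy-momentum tensor.

A gradient energy, however, makes the pressure anisotropic. The difference
between the normal and tangential pressures is the origin of the surface
tension \cite{RW82}. It is omitted from the modified TOV (MTOV) equation of
Ref.~\cite{MTOV}, although it contributes at the same order as the terms kept
there. The first order must therefore be corrected before one can go further.

Several parts of the problem are known from other fields. The capillary
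(Korteweg) stress was formulated in special relativity by Freist\"uhler
\cite{Fr23}. A surface of zero thickness is described by the Israel junction
conditions \cite{Is66}, whose relation to the surface tension of a drop was
discussed by Schmidt \cite{Sc84}. In flat space, the curvature correction to
the Laplace pressure is due to Tolman \cite{To49,FW84}, and the corresponding
terms of the nuclear mass formula are given in Ref.~\cite{MS69}.
Finite-thickness corrections have been derived for domain and bubble walls
\cite{GG90,MM24b}. Thin-wall approximations are used for soliton stars
\cite{FLP87,BB22}, and a planar surface layer for self-bound fermion stars
\cite{Lo26}. We have not found in the literature an existence proof, or a
second-order solution, for a relativistic fluid star with a gradient energy.

In the present work we give both. Section~\ref{tov} fixes the equation of
state (EoS) and the zero-order solution. In Sect.~\ref{mtov} we derive the
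exact MTOV equations, state the main result, Eqs.~(\ref{JP})--(\ref{Jmu}), and
obtain from it the pressure and the mass. Limiting cases and the range of
validity are discussed in Sect.~\ref{disc}, and Sect.~\ref{concl} concludes.
The proofs are given in Appendices \ref{appA}--\ref{appC}.

\section{Tolman-Oppenheimer-Volkoff approach}
\label{tov}

We put $G=c=1$ and write
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2d\Omega^2,\qquad
w\equiv e^{-\lambda/2}=\sqrt{1-2m/r}.
\end{equation}
A prime denotes $d/dr$. A dot denotes $d/d\ell$, where $\ell=\int_0^r dr/w$ is
the proper distance. The energy density of uniform matter with particle
density $\rho$ is
\begin{equation}
\A(\rho)=\mb\rho+\eps(\rho),
\end{equation}
where $\mb>0$ is the energy per particle, including rest mass, at the
saturation density $\rb$. We assume that $\eps$ is smooth for $\rho\ge0$ and
that
\begin{equation}\label{hyp}
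\begin{gathered}
\eps(0)=0<\eps_\rho(0),\qquad \eps>0\ \ (0<\rho<\rb),\\
\eps(\rb)=\eps_\rho(\rb)=0,\qquad \eps_{\rho\rho}>0\ \ (\rho\ge\rb).
\end{gathered}
\end{equation}
We write $\Eb=\mb\,\rb$, and $K=9\rb\,\eps_{\rho\rho}(\rb)$ for the
incompressibility. The van der Waals-Skyrme form used in Ref.~\cite{MTOV},
\begin{equation}\label{skyrme}
\eps=\frac{K}{18\rb^2}\,\rho\,(\rho-\rb)^2,
\end{equation}
satisfies Eq.~(\ref{hyp}). Gravity enters here through the metric. A local
term such as the averaged field $\Phi(\rho)$ of Ref.~\cite{MTOV} would only
redefine $\A$.

Let $n(r)$ be the enclosed particle number, $\mu$ the chemical potential at
infinity, and $h=\mu e^{-\nu/2}$ its local value. For energy density $\E$ and
radial pressure $P$, the $tt$ and $rr$ Einstein equations and the definition
of $n$ read
\begin{equation}\label{ein}
m'=4\pi r^2\E,\qquad n'=\frac{4\pi r^2\rho}{w},\qquad
\dot h=-gh,\qquad g=\frac{m+4\pi r^3P}{r^2w}.
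\end{equation}
Here $g$ is the local gravitational acceleration. We also need
\begin{equation}
k=w/r,\qquad H=2k+g .
\end{equation}
The quantity $H$ is the trace of the extrinsic curvature of the hypersurface
$r={\rm const}$.

Let $\hat\rho(h)$ be the root of $\A_\rho=h$ on the convex branch containing
$\rb$. Put $\hat\E=\A(\hat\rho)$ and $\hat P=h\hat\rho-\hat\E$, so that
$d\hat P/dh=\hat\rho$. The TOV equations are Eqs.~(\ref{ein}) with
$(\rho,\E,P)=(\hat\rho,\hat\E,\hat P)$. We use the following known facts
\cite{Bu59,RS91}. For each central value $h_c\in(\mb,\sup\A_\rho)$ there is a
unique regular solution, smooth in $r^2$. It obeys $2m/r\le8/9$ and, since
$\Eb>0$, reaches $P=0$ at a finite radius $R_0$.

This solution carries the subscript 0, and we continue it smoothly a little
beyond $R_0$. Its mass and particle number are $M_0$ and $N_0$. Its surface
values are
\begin{equation}\label{surf}
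\begin{gathered}
w_s=\sqrt{1-2M_0/R_0},\qquad g_s=\frac{M_0}{R_0^2w_s},\qquad \mu_0=\mb w_s,\\
H_s=(2x+1)g_s,\qquad x\equiv\frac{k_s}{g_s}=\frac{R_0-2M_0}{M_0}.
\end{gathered}
\end{equation}

Suppose that the density is changed by an infinitesimal $\delta\rho(r)$ and
that an infinitesimal energy density $Q(r)$ is added. Then
$\delta m'=4\pi r^2(h\,\delta\rho+Q)$ and
$\delta n'=4\pi r^2[\delta\rho/w+\rho\,\delta m/(rw^3)]$. On the TOV solution
$[1/(hw)]'=4\pi r\rho/w^3$, and hence
\begin{equation}\label{var}
\frac{\delta m}{hw}-\delta n=\int_0^r\frac{4\pi r^2Q}{hw}\,dr .
\end{equation}
For $Q=0$ this gives the familiar first law \cite{HTWW}. In the variables
$(r,h_c)$ it reads
\begin{equation}\label{first}
dm_0=h_0w_0\,dn_0-4\pi r^2P_0\,dr,\qquad dM_0=\mu_0\,dN_0 .
\end{equation}

\section{Modified TOV approach}
\label{mtov}

\subsection{General points}

We take the energy density of Ref.~\cite{MTOV}, with the gradient measured in
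proper distance,
\begin{equation}\label{ener}
\E=\A(\rho)+Q,\qquad Q=\C\dot\rho^2=\C w^2\rho'^2,\qquad \C>0 .
\end{equation}
Equilibrium is an extremum of the total mass $M$ at fixed particle number $N$.
We therefore vary
\begin{equation}
M-\mu N-\int\Lambda\,(m'-4\pi r^2\E)\,dr ,
\end{equation}
where $\Lambda(r)$ is a Lagrange multiplier. The variation over $m$ gives
$\Lambda(\infty)=1$ and $\Lambda'/\Lambda=4\pi r(h\rho+2Q)/w^2$, where
$h=\mu/(\Lambda w)$. This is the Einstein equation for
$\Lambda=e^{(\nu+\lambda)/2}$, with the radial pressure
\begin{equation}\label{Pr}
P=h\rho-\A+Q .
\end{equation}
The variation over $\rho$ gives, where $\rho>0$,
\begin{equation}\label{dens}
2\C\,\Lp\rho=\A_\rho-h,\qquad
\Lp f\equiv\ddot f+H\dot f=\frac{h}{r^2}\,
\frac{d}{d\ell}\Big(\frac{r^2}{h}\dot f\Big).
\end{equation}

Equations (\ref{ein}), (\ref{ener}), (\ref{Pr}) and (\ref{dens}) are the exact
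MTOV equations. At the centre $m=n=\dot\rho=0$. The star ends at an edge where
$\rho=\dot\rho=0$, so that $\E$ and $P$ join the vacuum continuously. Outside,
the metric is Schwarzschild and $hw=\mu$. In the vacuum only variations
$\delta\rho\ge0$ are allowed, which requires $h\le\A_\rho(0)$. The solutions
below satisfy this condition, since $h\le\mb+O(a)$ there.

Differentiation gives three exact relations,
\begin{align}
\dot P&=-gh\rho-2HQ,\label{Pdot}\\
\dot k&=k(g-k)-4\pi(h\rho+2Q),\label{kdot}\\
\dot g&=-Hg+4\pi(3h\rho-2\A).\label{gdot}
\end{align}
The last follows from the first two and the identity
$k^2+2kg=r^{-2}+8\pi P$. Equation (\ref{Pdot}) can be rewritten as
\begin{equation}\label{MTOV}
\frac{dP}{dr}=-\frac{(\E+P)(m+4\pi r^3P)}{r(r-2m)}-\frac{4Q}{r}.
\end{equation}
This is the equilibrium equation of an anisotropic fluid \cite{BL74} with
tangential pressure $P_t=P-2Q$, in agreement with the Korteweg tensor
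\cite{Fr23}. The equation of Ref.~\cite{MTOV} lacks the last term. In the
surface layer $Q$ is of zero order in $a/R$, so the integral of this term is
of first order.

\subsection{Surface corrections to the TOV equations}

The surface thickness is $a=\sqrt{18\C\rb/K}$ \cite{MM24}. We let $a\to0$ at
fixed $\A$ and $h_c$. The planar profile $\rho_p(z)$ solves
\begin{equation}
\sqrt{\C}\,d\rho_p/dz=-\sqrt{\eps(\rho_p)} .
\end{equation}
It approaches $\rb$ like $e^{z/a}$ for $z\to-\infty$. It reaches zero at a
finite $z$ and is continued by zero. We put the origin at the equimolar point,
$\int[\rho_p-\rb\,\Theta(-z)]dz=0$, where $\Theta$ is the step function.
Define
\begin{equation}
\psi(z)=\mb\int_z^\infty\rho_p\,dz,\qquad
\phi(z)=2\int_{-\infty}^z\eps(\rho_p)\,dz .
\end{equation}
Only three constants of the profile will be needed:
\begin{equation}\label{moments}
\sigma=\phi(\infty)=2\int_0^{\rb}\!\sqrt{\C\eps}\,d\rho,\qquad
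\zeta=\frac1\sigma\int z\,d\phi,\qquad
b^2=-\frac1{\rb}\int z^2\,\frac{d\rho_p}{dz}\,dz .
\end{equation}
They are the surface tension, the position of its centroid, and the squared
surface width. Each of $\sigma$, $\zeta$ and $b$ is proportional to $a$. For
the EoS (\ref{skyrme}) one has $y\equiv\rho_p/\rb=\tanh^2[1-z/(2a)]$ for
$z<2a$. Elementary integrations then give
\begin{equation}\label{skconst}
\sigma=\frac{4}{135}K\rb\,a,\qquad \zeta=\Big(\frac74-2\ln2\Big)a,\qquad
b^2=4(2\ln2-1)a^2 .
\end{equation}

At second order the gradient energy also acts in the interior. With all
quantities evaluated on the TOV solution, put
\begin{equation}
Q_0=\C\dot\rho_0^2,\qquad
v_0=\frac{2\C\,\Lp_0\rho_0}{\A_{\rho\rho}(\rho_0)},\qquad
E_g=\mu_0\int_0^{R_0}\frac{4\pi r^2Q_0}{h_0w_0}\,dr .
\end{equation}
All three are of order $a^2$, and $E_g$ is the redshifted gradient energy of
the TOV star. The {\it smooth solution}, marked by a tilde, is the regular
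solution of Eqs.~(\ref{ein}) with $h(0)=h_c$ and
\begin{equation}\label{smooth}
\tilde\rho=\hat\rho(h)+v_0,\qquad \tilde\E=\hat\E(h)+h_0v_0+Q_0,\qquad
\tilde P=\hat P(h)+Q_0 .
\end{equation}
It is a regular $O(a^2)$ perturbation of the TOV solution. We define the
effective radius $R$ of a star with $N$ particles by
\begin{equation}\label{Rdef}
\tilde n(R)=N ,
\end{equation}
and mark the values of the smooth solution at $r=R$ by an asterisk.

It remains to specify the solutions of interest. Fix small tolerances
$\eta_\rho$ and $\eta_r$, independent of $a$, as in Appendix~\ref{appA}. We
call a regular solution {\it leptodermic} if it has two properties. First,
$|\rho-\hat\rho(h)|<\eta_\rho$ up to a radius $r_\tau$ with
$|r_\tau-R_0|\le\eta_r$, at which $\rho-\hat\rho(h)=-\eta_\rho$. Second,
$\rho$ decreases monotonically from $r_\tau$ to the edge.

\medskip
{\bf Main result.} {\it Assume Eq.~(\ref{hyp}), and let $h_c$ lie in a compact
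subinterval of $(\mb,\sup\A_\rho)$. The following holds for all sufficiently
small $a$, uniformly in $h_c$, with a length $D$ equal to a constant times
$a\ln(R_0/a)$.

(i) A leptodermic solution of the exact MTOV equations exists.

(ii) In every leptodermic solution, $m$, $n$, $h$, $\rho$ and $P$ differ from
the smooth solution by $O(a^3)$ at proper depths larger than $D$ below
$r_\tau$. In the remaining layer,
\begin{equation}\label{layer}
\rho=\rho_p(z)+O(D),\qquad
P=g_s\psi(z)+H_s[\sigma-\phi(z)]+O(D^2).
\end{equation}
Here $z$ is the proper distance from a sphere of radius $R+O(D^2)$.

(iii) Every leptodermic solution obeys, with errors $O(D^3)$,}
\begin{align}
P_*&=\sigma H_*+\frac{2\sigma\zeta}{R^2}-6\pi\sigma^2,\label{JP}\\
M&=m_*+4\pi R^2w_*\sigma-8\pi^2R^3\sigma^2
+4\pi\sigma\zeta(2R-3m_*)+2\pi\Eb\,b^2m_*,\label{JM}\\
\mu&=h_*\,(w_*-4\pi R\sigma)\,\big(1-12\pi\sigma\zeta+2\pi\Eb\,b^2\big).
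\label{Jmu}
\end{align}

\medskip
The proof is given in Appendices \ref{appA} and \ref{appB}. Equation
(\ref{JP}) determines $R$. Equations (\ref{Rdef}), (\ref{JM}) and (\ref{Jmu})
then give the particle number, the mass and the normalization of $\nu$.
Without the terms in $\zeta$ and $b^2$, these are the Israel conditions for a
shell whose surface energy and tension both equal $\sigma$. Those two terms
describe the finite thickness of the surface. They are of the same order as
the terms in $\sigma^2$.

\subsection{Solutions for the pressure and the mass}

Near the surface $P_0\simeq-\Eb g_s(r-R_0)/w_s$. At fixed $h_c$,
Eqs.~(\ref{Rdef})--(\ref{JM}) therefore give the first-order shifts
\begin{equation}\label{order1}
\begin{gathered}
R_1=-\frac{\sigma w_s(2x+1)}{\Eb},\qquad
N_1=-\frac{4\pi R_0^2\sigma(2x+1)}{\mb},\\
M_1=4\pi R_0^2(\Eb R_1+w_s\sigma)
=-\frac{8\pi\sigma R_0^3}{M_0}\Big(1-\frac{2M_0}{R_0}\Big)^{3/2},
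\end{gathered}
\end{equation}
with errors $O(a^2)$. The interior EoS enters only through $M_0$ and $R_0$.

Now compare stars with the same $N$, at a point where $dN_0/dh_c\ne0$. The
interior pressure is
\begin{equation}\label{Pin}
P(r)=P_0(r)+P_1(r)+O(a^2),\qquad
P_1(r)=-N_1\,\frac{\partial P_0(r)}{\partial N_0}.
\end{equation}
Suppose the background is approximated by the uniform-density solution, as in
Ref.~\cite{MTOV}. Then $w_0=\sqrt{1-r^2/R_{\rm S}^2}$ with
$R_{\rm S}^{-2}=8\pi\Eb/3$, and $P_0=\Eb(w_0-w_s)/(3w_s-w_0)$. Since
$dw_s/dN_0=-2\mb/(3R_0)$, one finds
\begin{equation}\label{Punif}
P_1(r)=\frac{4\sigma(2R_0-3M_0)}{R_0^2}\,
\frac{w_0(r)}{[3w_s-w_0(r)]^2}.
\end{equation}
In the surface layer, for the EoS (\ref{skyrme}), Eq.~(\ref{layer}) becomes
\begin{equation}\label{Psk}
P=2a\,\Eb g_s\big({\rm artanh}\sqrt y-\sqrt y\big)
+\tfrac12\sigma H_s\,y^{3/2}(5-3y)+O(D^2).
\end{equation}

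The second-order results for the mass are derived in Appendix~\ref{appC}. Let
$M_0$, $R_0$ and the other background quantities refer to the TOV star with
the same $N$. Away from the extrema of $N_0(h_c)$,
\begin{align}\label{massN}
M(N)={}&M_0+4\pi R_0^2w_s\sigma+4\pi\sigma\zeta(2R_0-3M_0)
+2\pi\Eb\,b^2M_0+E_g-8\pi^2R_0^3\sigma^2\nonumber\\
&-\frac{2\pi\sigma^2(2R_0-3M_0)^2}{\Eb M_0}
\Big(1-4\pi R_0^2\,\Eb\,\frac{dR_0}{dM_0}\Big)+O(D^3).
\end{align}

At fixed $h_c$ no such restriction is needed, and $M=M_0+M_1+M_2+O(D^3)$ with
\begin{align}\label{M2}
M_2={}&M_b+2\pi\Eb\,b^2M_0-4\pi\sigma\zeta M_0(2x^2+2x-1)\nonumber\\
&+\frac{2\pi\sigma^2M_0}{\Eb}(2x+1)(4x^2+6x-1)
-32\pi^2\sigma^2R_0^3\,x^2(x+3).
\end{align}
The interior contribution is $M_b=\delta m+4\pi R_0^3x\,\delta P$, where
$\delta m$ and $\delta P$ are the $O(a^2)$ terms of $\tilde m-m_0$ and
$\tilde P-P_0$ at $r=R_0$.

Finally, suppose that $M_0(h_c)$ has a nondegenerate maximum. Let $M_{\max}$
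be the supremum of the masses of leptodermic solutions with $h_c$ in a small
fixed neighbourhood of that point. Then
\begin{equation}\label{Mmax}
M_{\max}=M_0+M_1+M_2
+\frac{288\pi^2\sigma^2R_0^2w_s^2(x+1)^2}{|d^2M_0/dR_0^2|}+O(D^3).
\end{equation}
Everything on the right is evaluated at the TOV maximum, where
\begin{equation}\label{Mb}
M_b=E_g-xR_0\,\frac{dE_g}{dR_0}.
\end{equation}
Thus Eqs.~(\ref{massN}) and (\ref{Mmax}) require only the unperturbed TOV
sequence and the three constants (\ref{moments}).

\section{Discussions of the results}
\label{disc}

The pressure correction of Ref.~\cite{MTOV} is proportional to
$(R/R_{\rm S})^{5/2}$, so it disappears when gravity is switched off. In
contrast, Eqs.~(\ref{Punif}) and (\ref{Psk}) contain the Laplace pressure
$2\sigma/R$ in this limit, as they must for a liquid drop. The difference
comes from the last term of Eq.~(\ref{MTOV}). At fixed $N$ the correction
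extends through the whole star. When radii are compared, note that
Ref.~\cite{MTOV} uses the inflection point $y=1/3$. It lies at
$z=[2-\ln(2+\sqrt3)]a$, outside the equimolar surface used here.

The weak-field limit provides independent checks of the second order. Equation
(\ref{JP}) becomes $P_*=(2\sigma/R)(1+\zeta/R)$, which is Tolman's law with
Tolman length $-\zeta$ \cite{To49,FW84}. The coefficient $2\sigma\zeta/R^2$ of
the curvature term is the same at every compactness, and $b^2$ cancels from
the pressure.

In Eq.~(\ref{massN}), the second and third terms become the surface energy
$4\pi R^2\sigma$ and the curvature energy $8\pi R\sigma\zeta$. For a light
star the mean pressure is $\Eb M_0/(5R_0)$, and the last bracket tends to
$3\mb M_0/(KR_0)$. The last term then becomes the compression energy
$-24\pi\sigma^2R/(\rb K)$. These are the known droplet-model terms
\cite{MS69}. The $b^2$ term becomes $3M^2b^2/(2R^3)$, the gravitational
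counterpart of the diffuseness correction to the Coulomb energy. The term
$-8\pi^2R^3\sigma^2$ is the self-attraction of the surface energy.

The two first-order mass shifts have opposite signs. At fixed $N$ the surface
adds the redshifted energy $4\pi R_0^2w_s\sigma$. At fixed central pressure
the capillary force replaces the weight of an outer layer, and that layer is
heavier than the surface energy. For the EoS (\ref{skyrme}), the relative
first-order change of the maximum mass is
\begin{equation}
\frac{M_1}{M_0}=-\frac{8}{45}\,\frac{K}{\mb}\,
\frac{4\pi R_0^3\Eb}{3M_0}\,\frac{a}{M_0}\,w_s^3 .
\end{equation}

The second order also shows when the first order is reliable. For the same
EoS, the ratio of the $b^2$ term to the surface term in Eq.~(\ref{massN}) is
\begin{equation}
\frac{\Eb g_sb^2}{2\sigma}=\frac{135}{2}(2\ln2-1)\,\frac{\mb g_sa}{K}
\approx26\,\frac{\mb g_sa}{K}.
\end{equation}
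For $a/R=0.1$ and $M/R=0.2$ this is about $0.7\,\mb/K$, which exceeds one for
a nuclear incompressibility. The condition $a/R\ll1$ is therefore not
sufficient by itself. If a kilometre-thick crust of soft matter is modelled by
a gradient term, the exact equations of Sect.~\ref{mtov} should be used. If
$\C$ has its nuclear value, $a$ is of the order of a fermi. The expansion is
then extremely accurate, and the corrections to a stellar mass are negligible.

Our error bounds are asymptotic, and we have not evaluated their constants.
They hold for every leptodermic solution. We do not prove that this solution
is unique at given $h_c$, and we do not study its dynamical stability.

\section{Conclusions}
\label{concl}

The gradient energy of a saturating fluid was included in the TOV equations
together with the stress that it produces. For small surface thickness, the
resulting equations have exact solutions near every TOV star of this matter.
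These solutions were determined through second order in $a/R$, with an
estimate of the remainder and without assuming a uniform interior. The result
corrects the first-order pressure of Ref.~\cite{MTOV}. It also gives the
curvature, diffuseness, self-gravity and compression terms of the mass, and
the shift of the maximum mass.

A density-dependent gradient coefficient and several particle species are
natural extensions. The same capillary stress should also be included in the
rotating configurations of Ref.~\cite{rot}.

\appendix

\section{Interior estimates and existence}
\label{appA}

The sign $\lesssim$ means ``at most a constant times''. Constants do not
depend on $a$, or on $h_c$ in the given interval. Put $v=\rho-\hat\rho(h)$.
After Eq.~(\ref{dens}) is integrated from the centre, the MTOV system is of
Volterra type. Picard iteration gives a unique regular local solution,
continuous in $v(0)$ and $h_c$.

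The signed root $u_0(\rho)={\rm sgn}(\rb-\rho)\sqrt{\eps}$ is smooth near
$\rb$. We take $\eta_\rho$ so small that $\A_{\rho\rho}>0$ and $du_0/d\rho<0$
for $|\rho-\rb|\le3\eta_\rho$. The tolerance $\eta_r$ is chosen small after
$\eta_\rho$, and $a$ is chosen last.

\subsection{The interior}

Suppose that $|v|\le\eta_\rho$ for $0\le\ell\le\tau$, and that
$r\le R_0+2\eta_r$ there. Assume temporarily that $w^2\ge1/10$ and
$|h-h_0|\le\eta_r$. Then $\E\ge\Eb/2$, and
$P\ge h\rho-\A\ge-O(\eta_r+\eta_\rho^2)$. For small tolerances this gives
$g\ge0$ and $H>0$. By Eq.~(\ref{Pdot}), $P$ does not increase, so
$P\le\hat P(h_c)$. Therefore $Q=P-h\rho+\A$ is bounded, and so are $\E$, $g$
and $\ell H$.

From $\dot h=-gh$ and Eq.~(\ref{gdot}),
\begin{equation}
\Lp\hat\rho(h)=\mathcal F(h,g,\rho)\equiv\hat\rho_{hh}h^2g^2
+\hat\rho_h\,h\,[g^2-4\pi(3h\rho-2\A)] .
\end{equation}
This expression is bounded. Equation (\ref{dens}) becomes
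\begin{equation}\label{veq}
2\C\Lp v-cv=-2\C\mathcal F,\qquad
c=\int_0^1\A_{\rho\rho}(\hat\rho+tv)\,dt\ge c_0>0 .
\end{equation}

For $0<\gamma\le1$ put
\begin{equation}
B=\frac{\cosh(\gamma\ell/a)}{\cosh(\gamma\tau/a)},\qquad
\chi=e^{-\gamma(\tau-\ell)/a},\qquad B/2\le\chi\le2B .
\end{equation}
Since $\tanh t\le t$, we have $\Lp B\le(\gamma/a)^2(1+\ell H)B$. For a small
fixed $\gamma$, therefore, $2\C\Lp B-cB\le-c_0B/2$. Comparison with a multiple
of $a^j+B$ and the maximum principle give the following rule. If $f$ is
regular at the centre, then
\begin{equation}\label{maxp}
|2\C\Lp f-cf|\lesssim a^j+\chi,\quad |f(\tau)|\lesssim1
\quad\Longrightarrow\quad|f|\lesssim a^j+\chi .
\end{equation}
With $j=2$ we obtain $|v|\lesssim a^2+\chi$, and hence
$|\Lp v|\lesssim1+\chi/a^2$.

To bound $\dot v$, integrate $d(r^2\dot v/h)/d\ell=r^2\Lp v/h$ and use that
$r^2/h$ increases. If $\ell\le a$, start at the centre. Otherwise start at a
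point of $[\ell-a,\ell]$ where $\dot v$ equals the difference quotient over
that interval. In both cases
\begin{equation}\label{vest}
|v|+a|\dot v|\lesssim a^2+\chi,\qquad Q\lesssim a^2+\chi .
\end{equation}

Thus $\E$ and $P$ differ from $\hat\E(h)$ and $\hat P(h)$ by $O(a^2+\chi)$.
Subtracting the TOV equations, we find that $X=|m-m_0|/r^2+|h-h_0|$ obeys
$X\lesssim\int_0^r(X+a^2+\chi)\,dr$. Gronwall's inequality gives
\begin{equation}\label{gron}
X\lesssim a^2+a\chi .
\end{equation}
Since $w_0^2\ge1/9$ up to $R_0$, this improves both temporary assumptions when
$\eta_r$ and $a$ are small. By continuity they hold throughout. The solution
can therefore be continued as long as $|v|\le\eta_\rho$ and
$r\le R_0+2\eta_r$.

We now sharpen these estimates. They imply
$\mathcal F=\Lp_0\rho_0+O(a^2+\chi)$ and
$c=\A_{\rho\rho}(\rho_0)+O(a^2+\chi)$. Also $\Lp v_0=O(a^2)$, because
$v_0/a^2$ is smooth in $r^2$. Rule (\ref{maxp}) with $j=4$ then gives
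$v-v_0=O(a^4+\chi)$. From $\dot\rho=-\hat\rho_hgh+\dot v$ and
Eq.~(\ref{vest}) we get $Q=Q_0+O(a^3+\chi)$. Moreover,
\begin{equation}
\E=\hat\E(h)+hv+Q+O(v^2),\qquad P=\hat P(h)+Q+O(v^2).
\end{equation}
Hence $\rho$, $\E$ and $P$ have the form (\ref{smooth}) up to $O(a^3+\chi)$. A
second use of Gronwall's inequality shows that $m$, $n$ and $h$ differ from
the smooth solution by $O(a^3+a\chi)$. This proves the first part of (ii),
with
\begin{equation}
D=(3a/\gamma)\ln(R_0/a).
\end{equation}

\subsection{Shooting from the centre}

We use the overshoot-undershoot method \cite{Co77}, with parameter
$v(0)\in(-\eta_\rho,\eta_\rho)$. Let $\tau$ now be the first point where
$|v|=\eta_\rho$, and let $r_\tau$ be its radius. At that point $\Lp v$ has the
sign of $v$, by Eq.~(\ref{veq}). If $\dot v$ vanished there, $|v|$ would have
a strict local minimum, which is impossible at a first exit. The exit is
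therefore transversal.

Let $U_\pm$ be the set of values $v(0)$ that exit through $\pm\eta_\rho$ with
$r_\tau<R_0+2\eta_r$. These sets are open and disjoint, and $r_\tau$ is
continuous on them. Since $3\ddot v(0)=\Lp v(0)$, values close to
$\pm\eta_\rho$ belong to $U_\pm$, and $r_\tau\to0$ at these ends. The upper
end of the component of $U_-$ adjacent to $-\eta_\rho$ belongs to neither set,
so $r_\tau\to R_0+2\eta_r$ there. Consequently, some closed interval
$J\subset U_-$ is mapped by $r_\tau$ onto $[R_0-\eta_r,R_0+\eta_r]$, with
endpoints going to endpoints.

Consider any solution that exits through $-\eta_\rho$ with
$|r_\tau-R_0|\le\eta_r$. Equation (\ref{Pdot}) gives
$d(P-\hat P)/d\ell=-ghv-2HQ$. Integrating from $\tau-D$, and using
Eqs.~(\ref{vest}) and (\ref{gron}), we find
\begin{equation}\label{Ptau}
P(\tau)=P_0(r_\tau)+O(a),\qquad h(\tau)=h_0(r_\tau)+O(a).
\end{equation}
Also $\dot\rho(\tau)<0$, and $Q=\eps-(h-\mb)\rho+P$. Hence $(\rho,a\dot\rho)$
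at $\tau$ is within $O(|r_\tau-R_0|+a)$ of the planar orbit at
$\rho=\rb-\eta_\rho$.

Extend $\A$ smoothly to small negative $\rho$. In the variable
$(\ell-\tau)/a$, the variables $r$, $m$ and $h$ have derivatives $O(a)$.
Equation (\ref{dens}) is then a regular perturbation of the planar equation
$2\C\ddot\rho=\eps_\rho$. The planar orbit decreases to a minimum at $\rho=0$
in a finite interval of this variable. The minimum is nondegenerate because
$\eps_\rho(0)>0$. For small $\eta_r$ and $a$, the exact solution therefore
decreases to a nondegenerate first minimum $\rho_{\min}$ at
$\ell_e=\tau+O(a)$. The value $\rho_{\min}$ is close to zero and continuous in
$v(0)$.

At the minimum $Q=0$. Equations (\ref{Pr}), (\ref{Pdot}) and (\ref{Ptau}) give
\begin{equation}\label{shoot}
-\rho_{\min}\Big[\frac{\eps(\rho_{\min})}{\rho_{\min}}-(h-\mb)\Big]
=P(\ell_e)=P_0(r_\tau)+O(a).
\end{equation}
The bracket is close to $\eps_\rho(0)$ and is positive. Thus $\rho_{\min}<0$
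when $r_\tau=R_0-\eta_r$, and $\rho_{\min}>0$ when $r_\tau=R_0+\eta_r$. At
some point of $J$ we have $\rho_{\min}=0$, which proves (i).

For any leptodermic solution, $\ell_e$ is the edge. Equation (\ref{shoot})
then shows that
\begin{equation}\label{rtau}
r_\tau=R_0+O(a).
\end{equation}

\section{The surface layer}
\label{appB}

\subsection{Density profile}

The layer is the interval $[\ell_1,\ell_e]$ with $\ell_1=\tau-D$. There
$h=\mb+O(D)$ and $r=R_0+O(D)$. Choose $z=\ell-{\rm const}$ so that
$\rho=\rho_p(z)$ at $\ell=\tau$, and put $u=-\sqrt{\C}\dot\rho$. We claim that
\begin{equation}\label{close}
u=u_0(\rho)+O(D),\qquad \rho=\rho_p(z)+O(D).
\end{equation}

On $[\ell_1,\tau]$, Eq.~(\ref{dens}) gives
\begin{equation}
\sqrt{\C}\,\frac{d(u-u_0)}{d\ell}=\frac{du_0}{d\rho}\,(u-u_0)
+\frac{h-\mb}{2}-\sqrt{\C}Hu .
\end{equation}
The coefficient $du_0/d\rho$ is negative and bounded away from zero. The other
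two terms and the initial value are $O(D)$, which proves the first estimate.
Then $\sqrt{\C}\dot\rho=-u_0(\rho)+O(D)$. This equation is contracting towards
smaller $\ell$, and integration inwards from $\tau$ proves the second.

On $[\tau,\ell_e]$, the second estimate follows from Eq.~(\ref{rtau}) and
regular perturbation. For the first, put
\begin{equation}
q=Q-\eps=P-(h-\mb)\rho .
\end{equation}
Here $\rho$ is monotone, $|\dot\rho|\lesssim1/a$, and the interval has length
$O(a)$. Integrating Eq.~(\ref{Pdot}) from the edge gives $0\le P\lesssim a\rho$,
so $|q|\lesssim a\rho$. Since $\eps\gtrsim\rho$ on this interval,
$|u-u_0|=|q|/(u+u_0)\lesssim a$. This proves Eq.~(\ref{close}). In particular,
$Q=\eps(\rho_p)+O(D)$.

Following Ref.~\cite{Bo76}, write $\eps+Q=2uu_0+(u-u_0)^2$. The first term
integrates exactly, and $\rho(\ell_1)=\rb+O(D)$. With integrals taken over the
layer,
\begin{equation}\label{bog}
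\int(\eps+Q)\,d\ell=\sigma+O(D^3),\qquad
\Sigma\equiv\int2Q\,d\ell=\sigma+\int q\,d\ell+O(D^3).
\end{equation}

\subsection{First-order expansion across the layer}

Let $z_1$ be the value of $z$ at $\ell_1$. The planar tail is $O(a^3)$ there.
Up to negligible terms, $\phi(z_1)=0$ and $\psi(z_1)=-\Eb z_1$. Hence
$N-n(\ell_1)=-4\pi R^2\rb z_1+O(D^2)$.

For the smooth solution, measure $z$ from $r=R$. By Eq.~(\ref{Rdef}), its
coordinate of the point $r(\ell_1)$ is then $z_1+O(D^2)$. The two solutions
agree at that point to $O(a^3)$. Integrating Eqs.~(\ref{ein}), (\ref{kdot})
and (\ref{gdot}) from there, we obtain, with errors $O(D^2)$,
\begin{equation}\label{slow}
\begin{aligned}
r&=R+w_sz, & k&=k_*+k_s(g_s-k_s)z+4\pi(\psi-\phi),\\
h&=h_*-\mb g_sz,\qquad & g&=g_*-H_sg_sz-4\pi(\psi+\phi).
\end{aligned}
\end{equation}
The smooth solution obeys the same formulas with $\phi=0$ and $\psi=-\Eb z$.

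Integration of Eq.~(\ref{Pdot}) from the edge gives the pressure
(\ref{layer}), which completes (ii). Comparing it at $z_1$ with
$\tilde P=P_*-\Eb g_sz+O(D^2)$ gives $P_*=\sigma H_s+O(D^2)$. Therefore
$h_*=\mb+\sigma H_s/\rb+O(D^2)$, and
\begin{equation}
q=g_s\psi+H_s(\sigma-\phi)-(\sigma H_s/\rb-\mb g_sz)\rho_p+O(D^2).
\end{equation}
Integration by parts over $z>z_1$ gives
\begin{equation}
\int z\rho_p\,dz=\frac{\rb}{2}(b^2-z_1^2),\quad
\int\psi\,dz=\frac{\Eb}{2}(b^2+z_1^2),\quad
\int(\sigma-\phi)\,dz=\sigma(\zeta-z_1).
\end{equation}
The dependence on $z_1$ cancels in $\int q\,d\ell$, and
\begin{equation}\label{Sigma}
\Sigma=\sigma+H_s\sigma\zeta+g_s\Eb b^2+O(D^3).
\end{equation}

\subsection{Junction conditions}

By Eq.~(\ref{slow}), any smooth function of $(r,h,k,g)$ has the form
$f=f_*+f_zz+f_\psi\psi+f_\phi\phi+O(D^2)$. Put $I=\int\psi\,d\phi$. For two
such functions $f$ and $F$, with errors $O(D^3)$,
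\begin{align}
\int f\,dn-\int\tilde f\,d\tilde n&=4\pi R^2
\Big(\tfrac12f_z\rb\,b^2+f_\phi I/\mb\Big),\label{ruleN}\\
\int F\,2Q\,d\ell&=F_*\Sigma+F_z\sigma\zeta+F_\psi I+\tfrac12F_\phi\sigma^2 .
\label{ruleQ}
\end{align}
The integral over the smooth solution runs from $r(\ell_1)$ to $R$.

To see Eq.~(\ref{ruleN}), note that the constant $f_*$ cancels, because both
ranges contain the same number of particles up to $O(a^3)$. In the remaining
terms one may put $dn=4\pi R^2\rho_p\,dz$. The $\psi$ term is then the same
for both solutions, and $\mb\int\phi\rho_p\,dz=I$. Equation (\ref{ruleQ})
follows from $2Q=d\phi/dz+O(D)$. By Eq.~(\ref{bog}), it also holds with the
weight $\eps+Q$ in place of $2Q$, if $\Sigma$ is replaced by $\sigma$.

We apply these rules to the exact relations
\begin{equation}\label{three}
\begin{aligned}
dm&=\mb w\,dn+4\pi r^2w\,(\eps+Q)\,d\ell,\\
-dP&=\frac{gh}{4\pi r^2}\,dn+H\,2Q\,d\ell,\\
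-d\ln(hw)&=\frac{h}{r^2k}\,dn+\frac{4\pi}{k}\,2Q\,d\ell .
\end{aligned}
\end{equation}
The last one follows from Eq.~(\ref{kdot}). The smooth solution obeys these
relations without the second terms, up to $O(D^2)\,d\ell$. The coefficients
obtained from Eq.~(\ref{slow}) are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c|c|}
\hline
$f$ & $f_z/f$ & $f_\phi/f$ & $F$ & $F_z$ & $F_\psi$ & $F_\phi$\\
\hline
$\mb w$ & $g$ & $-4\pi/k$ & $4\pi r^2w$ & $HF$ & $4\pi F/k$ & $-4\pi F/k$\\
$gh/(4\pi r^2)$ & $-2H$ & $-4\pi/g$ & $H$ & $-2k^2-g^2$ & $4\pi$ & $-12\pi$\\
$h/(r^2k)$ & $-k-2g$ & $4\pi/k$ & $4\pi/k$ & $(k-g)F$ & $-4\pi F/k$ &
$4\pi F/k$\\
\hline
\end{tabular}
\caption{Coefficients for the three relations (\ref{three}), evaluated at the
TOV surface.}
\label{tab}
\end{table}

In each row $4\pi R^2f_\phi/\mb+F_\psi=0$ at zero order, so $I$ cancels. At
the edge $m=M$, $P=0$ and $hw=\mu$. Hence, up to $O(D^3)$,
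\begin{align}
M-m_*&=4\pi R^2w_*\sigma+4\pi R^2w_s\big(H_s\sigma\zeta
+\tfrac12g_s\Eb b^2\big)-8\pi^2R^3\sigma^2,\\
P_*&=H_*\Sigma-(2k_s^2+g_s^2)\sigma\zeta-H_sg_s\Eb b^2-6\pi\sigma^2,\\
\ln\frac{h_*w_*}{\mu}&=\frac{4\pi\Sigma}{k_*}+\frac{4\pi}{k_s}
\Big[(k_s-g_s)\sigma\zeta-\tfrac12(k_s+2g_s)\Eb b^2
+\frac{2\pi\sigma^2}{k_s}\Big].
\end{align}
Insert Eq.~(\ref{Sigma}), and use Eq.~(\ref{surf}) together with
$H_s^2-2k_s^2-g_s^2=2/R_0^2$. The results are Eqs.~(\ref{JM}), (\ref{JP}) and
(\ref{Jmu}), respectively. This proves (iii).

\section{Derivations for the mass}
\label{appC}

\subsection{Fixed particle number}

Let $h_c^N=h_c+O(a)$ be the central value of the TOV star with $N$ particles.
Equation (\ref{order1}) and $dM_0=\mu_0dN_0$ give
\begin{equation}\label{DR}
\Delta R\equiv R-R_0(h_c^N)=R_1-N_1\frac{dR_0}{dN_0}+O(a^2)
=R_1\Big(1-4\pi R_0^2\Eb\,\frac{dR_0}{dM_0}\Big)+O(a^2).
\end{equation}

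Integrate Eq.~(\ref{first}) along the straight segment from
$(R_0(h_c^N),h_c^N)$ to $(R,h_c)$. The segment has length $O(a)$. Along it,
$n_0$ changes by $-\delta n+O(a^3)$, where $\delta n=\tilde n-n_0$ at $R_0$,
and the total variation of $n_0$ is $O(a^2)$. The pressure $P_0$ grows
linearly from 0 to $\sigma H_s$, up to $O(a^2)$. By Eq.~(\ref{var}),
$\delta m-\mu_0\delta n=E_g$ at order $a^2$. Thus
\begin{equation}
m_*=M_0(N)+E_g-2\pi R_0^2\sigma H_s\,\Delta R+O(a^3).
\end{equation}
Since $\partial(r^2w)/\partial r=r^2H$ at fixed $m$ and $P=0$, we also have
\begin{equation}
4\pi R^2w_*\sigma=4\pi R_0^2\sigma(w_s+H_s\Delta R)+O(a^3).
\end{equation}
Substitution into Eq.~(\ref{JM}), with Eq.~(\ref{DR}), gives
Eq.~(\ref{massN}).

\subsection{Fixed central value}

Near the surface, use $P$ as the independent variable on the TOV solution. Put
$S=4\pi r^2w$ and $\beta=S/g$, so that $dm/dP=-\beta\E/(\E+P)$. At $P=0$ one
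has $\beta=4\pi R_0^3x$ and $d/dP=-(\Eb g)^{-1}d/d\ell$. There
Eqs.~(\ref{kdot}) and (\ref{gdot}) give
\begin{equation}
\frac{\dot S}{S}=H-\frac{4\pi\Eb}{k},\qquad
\frac{\dot g}{g}=-H+\frac{4\pi\Eb}{g},\qquad
\dot H=-2k^2-g^2-4\pi\Eb .
\end{equation}

Solve Eq.~(\ref{JP}) for $P_0(R)$ through second order, and insert the result
into Eq.~(\ref{JM}). The smooth perturbation contributes
$M_b=\delta m+\beta\,\delta P$. The $\sigma\zeta$ terms give
$\sigma\zeta(SH-2\beta/R_0^2)$. The coefficient of $\sigma^2$ is
\begin{multline}
-\beta\Big(H\frac{dH}{dP}-6\pi\Big)+\frac{H^2}{2}\frac{d^2m}{dP^2}
+H\frac{dS}{dP}-8\pi^2R_0^3\\
=\beta\Big[\frac{H}{\Eb}\Big(\frac{2}{R_0^2g}-\frac H2\Big)
-8\pi x(x+3)\Big].
\end{multline}
With $\beta g^2=4\pi M_0$ and $R_0/M_0=x+2$, these terms give Eq.~(\ref{M2}).

\subsection{Maximum mass}

Let $\partial$ denote $\partial/\partial h_c$ at fixed $r$ on the TOV family,
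and put $R_c=dR_0/dh_c$. At the maximum of $M_0$,
\begin{equation}\label{turn}
\partial m=-4\pi R_0^2\Eb R_c,\qquad \partial h=\mb g_sR_c/w_s,\qquad
\partial\rho_0=-\rho_0'R_c\qquad(r=R_0).
\end{equation}
If $R_c$ were zero, the solution $(\partial m,\partial h)$ of the linearized
TOV equations would vanish identically. This contradicts $\partial h(0)=1$, so
$R_0$ is a valid parameter near the maximum.

The expansion of $M$ is uniform in $h_c$ and has smooth coefficients.
Maximizing it adds $(dM_1/dR_0)^2/(2|d^2M_0/dR_0^2|)$ to $M_0+M_1+M_2$. Since
$dM_1/dR_0=-24\pi\sigma R_0w_s(x+1)$ at the maximum, we obtain
Eq.~(\ref{Mmax}).

It remains to prove Eq.~(\ref{Mb}). Put $Y=1/(hw)$, so that
$Y'=4\pi rY(\E+P)/w^2$. The TOV equations for $(m,Y)$ are canonical, with
Hamiltonian $-4\pi r^2Y\hat P(1/(Yw))$. The smooth solution adds the sources
$4\pi r^2(hv_0+Q_0)$ to $m'$ and $4\pi rY(hv_0+2Q_0)/w^2$ to $Y'$. Only these
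sources change $W=\partial m\,\delta Y-\partial Y\,\delta m$, and
\begin{align}
W'&=4\pi r^2\big[Yv_0\,\partial h-\C\rho_0'^2\,\partial(Yw^2)\big]\nonumber\\
&=\big(8\pi\C r^2Yw^2\rho_0'\,\partial\rho_0\big)'
-\partial\big(4\pi r^2YQ_0\big).
\end{align}
In the second step we used $\partial h=\A_{\rho\rho}\partial\rho_0$ and
$r^2Y\Lp_0\rho_0=(r^2Yw^2\rho_0')'$. Integration from $W(0)=0$, with
Eq.~(\ref{turn}), gives
\begin{equation}
W(R_0)=-4\pi R_0^2YQ_0R_c-\frac{d}{dh_c}\Big(\frac{E_g}{\mu_0}\Big).
\end{equation}
On the other hand, Eq.~(\ref{turn}) also gives
\begin{equation}
W(R_0)=\frac{Y}{h}\,(\partial h\,\delta m-\partial m\,\delta h)
=\frac{Yg_sR_c}{w_s}\,(\delta m+\beta\rb\,\delta h).
\end{equation}
Now $\delta P=\rb\,\delta h+Q_0$, $Y(R_0)=1/\mu_0$ and $w_s/g_s=xR_0$. Hence
$M_b=-\mu_0xR_0\,d(E_g/\mu_0)/dR_0$. At the maximum
$d\mu_0/dR_0=\mu_0/(xR_0)$, and Eq.~(\ref{Mb}) follows.

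\end{document}
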